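\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Neg}{\operatorname{Neg}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sT}{\mathsf T}

\begin{document}

\title{\bf Using Catalan trees to describe the root vectors and the semicuspidal algebras of a quantum Kac--Moody algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
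\maketitle

\begin{abstract}
Let $U^+_q$ be the positive part of the quantized enveloping algebra of a symmetrizable Kac--Moody algebra. Its root vectors are defined recursively, by means of Lusztig's braid group action. For $\widehat{\mathfrak{sl}}_2$, Terwilliger expressed their images in Rosso's $q$-shuffle algebra as sums over Catalan words. We give a closed form for every symmetrizable type and every reduced word. The image of a root vector is supported on words that are Catalan for a suitable height function. The product of any two of its coefficients is an explicit sum over spanning trees, with one $q$-integer for each edge. We also write the root vector as an explicit polynomial in the generators.

A sum of the same kind is defined for every weight and every height function. We prove that it gives the graded dimension of the corresponding semicuspidal quotient of the Khovanov--Lauda--Rouquier algebra, over any field. This includes the imaginary roots of affine and indefinite type. The proof provides a finite projective resolution of the quotient. We use the resolution to show that, for a fixed weight, the semicuspidal algebras of any two generic height functions are derived equivalent.
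\end{abstract}

\section{Introduction}

The PBW bases of a quantum group are built from root vectors, and a root vector is built by applying one braid group operator after another. Terwilliger \cite{Ter} removed this recursion for Damiani's basis \cite{Dam} of $U^+_q(\widehat{\mathfrak{sl}}_2)$, by showing that in the $q$-shuffle algebra the root vectors are weighted sums of Catalan words. Here we treat all symmetrizable Kac--Moody algebras. We begin with notation.

Let $I$ be a finite set of letters. Let $\Gamma$ be the free abelian group with basis $\{\alpha_i\}_{i\in I}$, and let $\Gamma^+=\sum_i\mathbb N\alpha_i$. We write $\mu\le\nu$ if $\nu-\mu\in\Gamma^+$. Fix a symmetric bilinear form $\br{\,,\,}$ on $\Gamma$, and abbreviate $\br{i,j}=\br{\alpha_i,\alpha_j}$. We assume that $\br{i,i}=2d_i$ for a positive integer $d_i$, and that $\br{i,j}\in-d_i\mathbb N$ for $j\ne i$. The simple reflections are denoted $s_i$. Let $q$ be an indeterminate, and put
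\[
[m]=\frac{q^m-q^{-m}}{q-q^{-1}}\qquad(m\in\mathbb Z).
\]
Let $U_q$ be the quantized enveloping algebra over $\mathbb Q(q)$ attached to these data \cite{Lus}. Its positive part $U^+_q=\bigoplus_{\beta\in\Gamma^+}U^+_\beta$ has generators $E_i$ $(i\in I)$, subject to the $q$-Serre relations.

A word $u=u_1\cdots u_n$ has \emph{weight} $\alpha_{u_1}+\cdots+\alpha_{u_n}$. If this weight is $\beta$, we put
\[
E_u=E_{u_1}\cdots E_{u_n},\qquad\qquad
\pi_\beta=\prod_{a=1}^n\bigl(1-q^{-2d_{u_a}}\bigr).
\]
An \emph{arc} is a pair $e=(a,b)$ with $1\le a<b\le n$, directed from $a$ to $b$. When $u$ is understood we write $\br e=\br{u_a,u_b}$. For $\sigma\in S_n$, let $A(\sigma)$ be the set of arcs $(a,b)$ such that $a$ precedes $b$ in the list $\sigma(1),\dots,\sigma(n)$. We say that $\sigma$ \emph{reverses} the other arcs. Put
\[
u\sigma=u_{\sigma(1)}\cdots u_{\sigma(n)},\qquad
\inv_u(\sigma)=\sum_{e\notin A(\sigma)}\br e,\qquad
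\Des(\sigma)=\{a\mid\sigma(a)>\sigma(a+1)\}.
\]
The $q$-shuffle algebra $\mathbb V$ has the words as a basis. Rosso \cite{Ros} constructed an injective algebra homomorphism $\natural:U^+_q\to\mathbb V$, given by
\begin{equation}\label{eq:rosso}
\natural(E_u)=u_1\star\cdots\star u_n=\sum_{\sigma\in S_n}q^{\inv_u(\sigma)}\,u\sigma .
\end{equation}

Throughout the paper $\beta$ is a nonzero element of $\Gamma^+$, and $n$ is the length of the words of weight $\beta$.

\begin{definition}
A \emph{height function} for $\beta$ is an additive map $\theta:\Gamma\to\mathbb R$ with $\theta(\beta)=0$. It is \emph{generic} if $\theta(\mu)\neq0$ whenever $0<\mu<\beta$. For a word $u$ of weight $\beta$, put
\[
\Neg(u)=\{a\mid\theta(\alpha_{u_1}+\cdots+\alpha_{u_a})<0\}.
\]
We call $u$ \emph{Catalan} if $\Neg(u)$ is empty.
\end{definition}

For $\widehat{\mathfrak{sl}}_2$ we have $I=\{x,y\}$, $d_x=d_y=1$ and $\br{x,y}=-2$. The choice $\theta(\alpha_x)=1$, $\theta(\alpha_y)=-1$ gives the Catalan words of \cite{Ter}.

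\begin{definition}
Fix a height function $\theta$ and a word $u$ of weight $\beta$. For $S\subseteq\{1,\dots,n\}$ put $\theta(S)=\sum_{a\in S}\theta(\alpha_{u_a})$. A \emph{graph} is a set $G$ of arcs. We say that $S$ is \emph{closed} in $G$ if no arc $(a,b)\in G$ has $a\notin S$ and $b\in S$. We call $G$ \emph{Catalan} if $\theta(S)\ge0$ for every closed set $S$. A \emph{Catalan tree} is a Catalan graph that is a spanning tree on $\{1,\dots,n\}$.
\end{definition}

Order the arcs lexicographically. Let $T$ be a spanning tree and $e\notin T$ an arc. Walk around the unique cycle of $T\cup\{e\}$ in the direction of $e$. Put $\varepsilon_T(e)=1$ if the least arc of the cycle is traversed backwards, and $\varepsilon_T(e)=-1$ otherwise.

\begin{definition}\label{def:C}
Let $\theta$ be generic. For words $u,v$ of weight $\beta$, put
\[
C(u,v)=\sum_{\substack{\rho\in S_n\\ u\rho=v}}\ \sum_{T}\ \prod_{e\in T}\bigl[-\br e\bigr]\prod_{e\in A(\rho)\setminus T}q^{\,\varepsilon_T(e)\br e},
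\]
where $T$ runs over the Catalan trees contained in $A(\rho)$.
\end{definition}

\begin{example}\label{ex:xxy}
For $\widehat{\mathfrak{sl}}_2$ take $u=v=xxy$, with $\theta(\alpha_x)=1$ and $\theta(\alpha_y)=-2$. There are three terms:
\[
\begin{array}{c|c|c}
\rho & T & \text{term}\\ \hline
123 & \{(1,3),(2,3)\} & q^{-2}[2]^2\\
123 & \{(1,2),(2,3)\} & -q^{-2}[2]^2\\
213 & \{(1,3),(2,3)\} & [2]^2
\end{array}
\]
Hence $C(xxy,xxy)=[2]^2$.
\end{example}

Let $\sT_i$ be the automorphism $T''_{i,1}$ of $U_q$ from \cite[37.1.3]{Lus}. Let $s_{i_1}\cdots s_{i_k}$ be a reduced expression, and put $w=s_{i_1}\cdots s_{i_{k-1}}$. The associated root and \emph{root vector} are
\begin{equation}\label{eq:root}
\beta=w\alpha_{i_k},\qquad\qquad E_\beta=\sT_{i_1}\cdots\sT_{i_{k-1}}(E_{i_k})\in U^+_\beta .
\end{equation}
Choose positive real numbers $\xi_j$ $(j\ne i_k)$ that are linearly independent over $\mathbb Q$, and define $\theta$ by
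\begin{equation}\label{eq:theta}
\theta(w\alpha_{i_k})=0,\qquad\qquad\theta(w\alpha_j)=-\xi_j\quad(j\neq i_k).
\end{equation}
The kernel of $\theta$ is $\mathbb Z\beta$, so $\theta$ is a generic height function for $\beta$. Our first theorem is the closed form.

\begin{theorem}\label{thm:root}
With the notation \eqref{eq:root}, \eqref{eq:theta}, put $d=d_{i_k}$ and write
\[
\natural(E_\beta)=\frac{\pi_\beta}{1-q^{-2d}}\sum_u c_u\,u .
\]
Then $c_u=0$ unless $u$ is Catalan. For all words $u,v$ of weight $\beta$,
\begin{align}
c_uc_v&=\frac{[d]}{[d_{u_1}]\cdots[d_{u_n}]}\;C(u,v),\label{eq:main1}\\
c_uE_\beta&=\sum_{\substack{\sigma\in S_n\\ \Des(\sigma)=\Neg(u\sigma)}}(-1)^{|\Des(\sigma)|}\,q^{\inv_u(\sigma)}\,E_{u\sigma}.\label{eq:main2}
\end{align}
\end{theorem}

Formula \eqref{eq:main1} determines $E_\beta$ up to one overall sign. If the normalization is not needed, there is a simpler statement.

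\begin{corollary}\label{cor:sum}
The element $\natural(E_\beta)$ is a nonzero scalar multiple of $\sum_{u,v}C(u,v)\,u$.
\end{corollary}

For the root vector $E_\beta=\sT_x(E_y)$ of $\widehat{\mathfrak{sl}}_2$ one has $c_{xxy}=[2]$ by \cite{Ter}, in agreement with Example \ref{ex:xxy}. The permutations in \eqref{eq:main2} are $123$, $132$, $231$, $321$, and they give
\[
[2]E_\beta=E_x^2E_y-(q^{-2}+1)E_xE_yE_x+q^{-2}E_yE_x^2 .
\]
In general the terms of $C(u,v)$ have both signs, and we do not claim that the sum factors as it does in \cite{Ter}.

In finite type, Theorem \ref{thm:root} covers the root vectors of all of Lusztig's PBW bases. In affine type, twisted or not, the PBW bases of \cite{BN} involve two further kinds of root vectors, and both reduce to the theorem. The first kind are the images of elements \eqref{eq:root} under the antiautomorphism fixing each $E_i$. In $\mathbb V$ this map reverses words. The second kind are the imaginary root vectors $XE_i-q^{-2d_i}E_iX$, where $X$ is a real root vector of weight $m\delta-\alpha_i$. If $\natural(X)=\sum_ub_uu$, then \eqref{eq:rosso} shows that the image of this element is
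\[
q^{-2d_i}(q-q^{-1})\sum_u\sum_{a=1}^{n}b_u\bigl[-\br{u_1,i}-\cdots-\br{u_a,i}\bigr]\;u_1\cdots u_a\,i\,u_{a+1}\cdots u_n .
\]

Catalan graphs make sense for all $\beta$ and $\theta$, including those that the braid group does not reach. Our second theorem says what they count.

\begin{definition}\label{def:K}
Let $\theta$ be any height function for $\beta$. For words $u,v$ of weight $\beta$, put
\[
K(u,v)=\sum_{\substack{\rho\in S_n\\ u\rho=v}}q^{\inv_u(\rho)}\sum_G\ \prod_{e\in G}\bigl(1-q^{2\br e}\bigr)\prod_{e\in A(\rho)\setminus G}q^{2\br e},
\]
where $G$ runs over the Catalan graphs contained in $A(\rho)$.
\end{definition}

For generic $\theta$ this is $C(u,v)$ times a simple factor; see Proposition \ref{prop:tree}.

Let $R=R_\beta$ be a Khovanov--Lauda--Rouquier algebra of weight $\beta$ over a field $\mathbb F$ \cite{KL,Rou}. We recall the definition in Section 3. It is a graded algebra, with an idempotent $1_u$ for each word $u$ of weight $\beta$. The \emph{semicuspidal algebra} $R^\theta$ is the quotient of $R$ by the ideal generated by the $1_u$ with $u$ not Catalan. The simple modules of these algebras are the pieces from which all simple $R$-modules are built \cite{TW}. For a graded vector space $M$, put $\Dim M=\sum_m(\dim M_m)\,q^{-m}$.

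\begin{theorem}\label{thm:dim}
For every symmetrizable type, every field $\mathbb F$, every $\beta$ and every height function $\theta$, the following hold.
\begin{enumerate}
\item[\rm(i)] $\Dim 1_uR^\theta1_v=K(u,v)/\pi_\beta$ for all words $u,v$ of weight $\beta$.
\item[\rm(ii)] As a left or right $R$-module, $R^\theta$ has projective dimension at most $n-1$.
\item[\rm(iii)] $\Ext^*_{R^\theta}(M,N)=\Ext^*_R(M,N)$ for all $R^\theta$-modules $M,N$.
\end{enumerate}
\end{theorem}

In particular, the graded dimension of $R^\theta$ does not depend on the characteristic of $\mathbb F$. Our third theorem describes the dependence on $\theta$.

\begin{theorem}\label{thm:wall}
Let $\theta,\eta$ be generic height functions for $\beta$. Then the functor $M\mapsto R^\eta\otimes^{\mathbf L}_RM$ is an equivalence from the bounded derived category of $R^\theta$-modules to that of $R^\eta$-modules.
\end{theorem}

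We compare these results with earlier work. Further closed forms for $\widehat{\mathfrak{sl}}_2$ appear in \cite{Ter2,Ruan}. In finite type, root vectors for orders coming from Lyndon words are computed in \cite{Lec,KR,HMM}. In affine type $A$ the real root vectors are described by tableaux of ribbon shape \cite{Muth,Abb}. Root vectors are also known to be matrix coefficients of highest weight modules \cite{GLS}; evaluating these requires a computation in the module.

The closest precedent for Theorem \ref{thm:dim}(i) is the formula of Hu and Shi \cite{HS} for cyclotomic quotients, which rests on the categorification theorem of \cite{KK}. It corresponds to one special height function; see Example \ref{ex:HS}. Semicuspidal algebras and their homological properties have been studied in finite type \cite{Kato,BKM} and in symmetric affine type \cite{McN,KM,MM}. Murata \cite{Mur} obtained stratifications in arbitrary type, associated with Weyl group elements. In the generality used here, the algebras $R^\theta$ are among the steadied quotients of Webster \cite{Web}. To our knowledge, neither a dimension formula nor part (iii) was known for arbitrary $\theta$. Theorem \ref{thm:wall} is in the spirit of the equivalences of Chuang and Rouquier \cite{CR}, but $\theta$ and $\eta$ may be separated by hyperplanes of imaginary roots.

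Several ideas in the proofs come from other settings. The operator $\Lambda$ of Section 2 is modelled on Arthur's truncation operator \cite{Art} and on Reineke's solution of the Harder--Narasimhan recursion \cite{Rei}. Sums over stable spanning trees occur in the theory of quiver moduli \cite{RSW}. The complex of Section 3 is a truncated analogue of the Alvis--Curtis complex \cite{CaR}, and the device of adding a letter is due to Crawley-Boevey \cite{CB}.

\section{The proof of Theorem \ref{thm:root}}

We will write down the orthogonal projection of $U^+_\beta$ onto the elements supported on Catalan words, and compute its matrix entries. For a root vector this projection has rank one.

We use the following facts from \cite[Chapter 1]{Lus}. Give $U_q^+\otimes U_q^+$ the product
$(X\otimes Y)(X'\otimes Y')=q^{\br{\nu,\mu}}XX'\otimes YY'$, where $Y\in U^+_\nu$ and $X'\in U^+_\mu$. There is an algebra homomorphism $r:U^+_q\to U_q^+\otimes U_q^+$ with $r(E_i)=E_i\otimes1+1\otimes E_i$. There is a nondegenerate symmetric bilinear form on $U_q^+$ such that
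\[
(1,1)=1,\qquad(E_i,E_j)=\delta_{ij},\qquad(X,YZ)=(r(X),Y\otimes Z).
\]
On $U^+_\beta$ it is $\pi_\beta$ times the form used in \cite{Lus}. In terms of this form,
\begin{equation}\label{eq:nat}
\natural(X)=\sum_v(X,E_v)\,v .
\end{equation}

Until Lemma \ref{lem:flow}, $\theta$ is an arbitrary height function for $\beta$.

\begin{definition}
Let $U^\theta_\beta$ be the set of $X\in U^+_\beta$ such that $\natural(X)$ is a linear combination of Catalan words.
\end{definition}

By \eqref{eq:nat} and nondegeneracy, $X\in U^\theta_\beta$ if and only if $r(X)$ has zero component in $U^+_\mu\otimes U^+_{\beta-\mu}$ whenever $\theta(\mu)<0$.

\begin{definition}
For a chain $\boldsymbol\mu=(0<\mu_1<\cdots<\mu_\ell<\beta)$ with $\ell\ge0$, let $r_{\boldsymbol\mu}$ be the component of the $\ell$-fold iterate of $r$ in
$U^+_{\mu_1}\otimes U^+_{\mu_2-\mu_1}\otimes\cdots\otimes U^+_{\beta-\mu_\ell}$. Define $\Lambda:U^+_\beta\to U^+_\beta$ by
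\[
\Lambda=\sum_{\boldsymbol\mu}(-1)^\ell\,\mathrm{mult}\circ r_{\boldsymbol\mu},
\]
where the sum is over the chains with $\theta(\mu_j)<0$ for all $j$. The chain with $\ell=0$ contributes the identity map.
\end{definition}

Fix a word $u$ of weight $\beta$. A \emph{negative flag} is a chain $\mathbf S=(S_1\subsetneq\cdots\subsetneq S_\ell)$ of subsets of $\{1,\dots,n\}$ with $\theta(S_j)<0$ for all $j$. Let $\sigma_{\mathbf S}$ be the permutation that lists $S_1$ in increasing order, then $S_2\setminus S_1$ in increasing order, and so on, ending with the complement of $S_\ell$. The definition of $r$ gives
\begin{equation}\label{eq:flags}
\Lambda(E_u)=\sum_{\mathbf S}(-1)^\ell\,q^{\inv_u(\sigma_{\mathbf S})}E_{u\sigma_{\mathbf S}},
\end{equation}
summed over the negative flags. The map $\mathbf S\mapsto(\sigma_{\mathbf S},\{|S_1|,\dots,|S_\ell|\})$ is a bijection from the negative flags to the pairs $(\sigma,J)$ such that
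\begin{equation}\label{eq:interval}
\Des(\sigma)\subseteq J\subseteq\Neg(u\sigma).
\end{equation}
For fixed $\sigma$, the sum of $(-1)^{|J|}$ over these $J$ vanishes unless $\Des(\sigma)=\Neg(u\sigma)$. Therefore
\begin{equation}\label{eq:perm}
\Lambda(E_u)=\sum_{\Des(\sigma)=\Neg(u\sigma)}(-1)^{|\Des(\sigma)|}q^{\inv_u(\sigma)}E_{u\sigma}.
\end{equation}

\begin{lemma}\label{lem:descent}
If $\Des(\sigma)=\Neg(u\sigma)$ for some $\sigma\in S_n$, then $u$ is Catalan.
\end{lemma}

\begin{proof}
Put $h_a=\theta(\{\sigma(1),\dots,\sigma(a)\})$, so that $h_0=h_n=0$. Fix $j$, and split the set $\{a\mid\sigma(a)\le j\}$ into maximal intervals $\{a+1,\dots,b\}$. For each such interval, either $a=0$ or $a$ is a descent, so $h_a\le0$. Also $b$ is not a descent, so $h_b\ge0$. Now $\theta(\{1,\dots,j\})$ is the sum of the differences $h_b-h_a$, so it is nonnegative.
\end{proof}

\begin{proposition}\label{prop:proj}
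The map $\Lambda$ is a self-adjoint projection of $U^+_\beta$ onto $U^\theta_\beta$.
\end{proposition}

\begin{proof}
We have $(\mathrm{mult}\circ r_{\boldsymbol\mu}(X),Y)=(r_{\boldsymbol\mu}(X),r_{\boldsymbol\mu}(Y))$, so $\Lambda$ is self-adjoint. Suppose that $u$ is not Catalan. Then $\Lambda(E_u)=0$ by \eqref{eq:perm} and Lemma \ref{lem:descent}, and so $(\Lambda(X),E_u)=0$ for all $X$. Thus the image of $\Lambda$ lies in $U^\theta_\beta$. If $X\in U^\theta_\beta$, then every term of $\Lambda(X)$ with $\ell\ge1$ vanishes, so $\Lambda(X)=X$.
\end{proof}

Next we compute the matrix entries of $\Lambda$.

\begin{lemma}\label{lem:euler}
Let $G$ be a graph. The sum of $(-1)^\ell$ over the negative flags whose members are closed in $G$ equals $1$ if $G$ is Catalan, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $P$ be the poset of closed sets $S$ with $\theta(S)<0$. The flags in question are the chains of $P$, including the empty chain. If $G$ is Catalan then $P$ is empty and the sum is $1$. Otherwise choose a closed set $M$ with $\theta(M)$ minimal; it lies in $P$. Unions and intersections of closed sets are closed. So for $S\in P$ we have
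\[
\theta(S\cup M)=\theta(S)+\theta(M)-\theta(S\cap M)\le\theta(S)<0 .
\]
Thus $S\mapsto S\cup M$ is an order preserving map from $P$ to itself, with $S\subseteq S\cup M\supseteq M$. It follows that the order complex of $P$ is contractible, and the sum is $0$.
\end{proof}

\begin{proposition}\label{prop:gram}
For all words $u,v$ of weight $\beta$ we have $(\Lambda(E_u),E_v)=K(u,v)$.
\end{proposition}

\begin{proof}
By \eqref{eq:rosso} and \eqref{eq:nat}, $(E_{u\sigma},E_v)$ is a sum of powers of $q$, one for each $\rho$ with $u\rho=v$. The exponent is the sum of $\br e$ over the arcs reversed by exactly one of $\sigma,\rho$. Add $\inv_u(\sigma)$ to this exponent. An arc reversed by $\rho$ is now counted exactly once. An arc in $A(\rho)$ is counted twice if $\sigma$ reverses it, and otherwise not at all. Put $t_e=q^{2\br e}$. Then \eqref{eq:flags} gives
\[
(\Lambda(E_u),E_v)=\sum_{u\rho=v}q^{\inv_u(\rho)}\sum_{\mathbf S}(-1)^\ell\prod_{e\in A(\rho)\setminus A(\sigma_{\mathbf S})}t_e .
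\]
Insert the factor $(1-t_e)+t_e$ for each $e\in A(\rho)\cap A(\sigma_{\mathbf S})$, and expand. The last product becomes
\[
\sum_{G\subseteq A(\rho)\cap A(\sigma_{\mathbf S})}\ \prod_{e\in G}(1-t_e)\prod_{e\in A(\rho)\setminus G}t_e .
\]
The permutation $\sigma_{\mathbf S}$ reverses $(a,b)$ exactly when some $S_j$ contains $b$ but not $a$. So $G\subseteq A(\sigma_{\mathbf S})$ if and only if every $S_j$ is closed in $G$. Exchange the sums over $\mathbf S$ and $G$, and apply Lemma \ref{lem:euler}.
\end{proof}

By Propositions \ref{prop:proj} and \ref{prop:gram}, the elements $\sum_vK(u,v)\,v$ span $\natural(U^\theta_\beta)$ for all $\beta$ and $\theta$. We now pass from graphs to trees.

\begin{lemma}\label{lem:flow}
Let $\theta$ be generic. Each Catalan graph $G$ contains exactly one Catalan tree $T$ such that $\varepsilon_T(e)=-1$ for all $e\in G\setminus T$.
\end{lemma}

\begin{proof}
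A \emph{flow} on $G$ is a function $f:G\to\mathbb R_{\ge0}$ such that at each vertex $a$, the outflow minus the inflow is $\theta(\alpha_{u_a})$. By Gale's form of the max-flow min-cut theorem \cite{Gale}, a graph carries a flow if and only if it is Catalan. Since $G$ has no directed cycle, its flows form a nonempty compact polytope. View a flow as a vector indexed by the ordered set of arcs, and let $f_0$ be the lexicographically least flow.

The support of $f_0$ contains no cycle. Otherwise we could perturb $f_0$ around that cycle in both directions, and one direction would decrease it. Each connected component $S$ of the support has $\theta(S)=0$. As $\theta$ is generic, the support is a spanning tree. It carries a flow, so it is a Catalan tree.

Let $T\subseteq G$ be any Catalan tree. It carries a unique flow $f_T$, which is positive on each arc of $T$ by genericity. For $e\in G\setminus T$, let $g_e$ be the signed indicator function of the cycle in $T\cup\{e\}$, with $g_e(e)=1$. The first nonzero entry of $g_e$ is $-\varepsilon_T(e)$. Every flow $f$ on $G$ satisfies
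\[
f=f_T+\sum_{e\in G\setminus T}f(e)\,g_e .
\]
So if $\varepsilon_T(e)=-1$ for all $e\in G\setminus T$, then $f_T=f_0$. If $\varepsilon_T(e)=1$ for some $e\in G\setminus T$, then adding a small positive multiple of $g_e$ to $f_T$ gives a smaller flow. Hence $T$ has the stated property if and only if it is the support of $f_0$.
\end{proof}

\begin{proposition}\label{prop:tree}
Let $\theta$ be generic, and put $m_\beta=\frac12\br{\beta,\beta}-\sum_ad_{u_a}$. Then
\[
K(u,v)=q^{m_\beta}(q-q^{-1})^{n-1}\,C(u,v).
\]
\end{proposition}

\begin{proof}
Fix $\rho$, and group the graphs in Definition \ref{def:K} according to the tree given by Lemma \ref{lem:flow}. A graph that contains a Catalan tree is Catalan. So the group of $T$ consists of the graphs obtained from $T$ by adding any set of arcs $e\in A(\rho)$ with $\varepsilon_T(e)=-1$. Its contribution is
\[
q^{\inv_u(\rho)}\prod_{e\in T}\bigl(1-q^{2\br e}\bigr)\prod_{\substack{e\in A(\rho)\setminus T\\ \varepsilon_T(e)=1}}q^{2\br e}.
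\]
We have $1-q^{2\br e}=q^{\br e}(q-q^{-1})[-\br e]$. Take out one factor $q^{\br e}$ for each of the $\binom n2$ arcs. These factors have product $q^{m_\beta}$. What remains is $(q-q^{-1})^{n-1}$ times the term of Definition \ref{def:C}.
\end{proof}

It remains to identify $U^\theta_\beta$ in the setting of Theorem \ref{thm:root}. The coproduct $\Delta$ of $U_q$ agrees with $r$ on $U_q^+$, up to invertible factors of weight zero \cite[3.1.5]{Lus}. We need three facts about $\sT_i$.
\begin{enumerate}
\item[(a)] For $X\in U^+_q$, we have $\sT_i(X)\in U_q^+$ if and only if no word of $\natural(X)$ begins with $i$. We have $\sT_i^{-1}(X)\in U_q^+$ if and only if no word of $\natural(X)$ ends with $i$ \cite[38.1.6]{Lus}.
\item[(b)] On $U_q^+\cap\sT_i^{-1}(U_q^+)$, the map $\sT_i$ preserves Lusztig's form \cite[38.2.1]{Lus}.
\item[(c)] There is a formal sum $L=1\otimes1+\sum_{m\ge1}\lambda_mF_i^m\otimes E_i^m$, with scalars $\lambda_m$, such that
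$(\sT_i^{-1}\otimes\sT_i^{-1})\Delta(\sT_iX)=L\,\Delta(X)L^{-1}$ for $X\in U_q$ \cite[5.3.4, 37.3.2]{Lus}. Here $F_i$ is the generator of weight $-\alpha_i$, and each weight component of the right side is a finite sum.
\end{enumerate}

\begin{lemma}\label{lem:reflect}
Let $\gamma$ and $s_i\gamma$ be nonzero elements of $\Gamma^+$. Let $\eta$ be a height function for $\gamma$ with $\eta(\alpha_i)<0$, and put $\eta'=\eta\circ s_i$. Then $\sT_i$ maps $U^\eta_\gamma$ onto $U^{\eta'}_{s_i\gamma}$.
\end{lemma}

\begin{proof}
A word that is Catalan for $\eta$ cannot begin with $i$. Since $\eta'(\alpha_i)>0$, a word that is Catalan for $\eta'$ cannot end with $i$. By (a), both $\sT_i(U^\eta_\gamma)$ and $\sT_i^{-1}(U^{\eta'}_{s_i\gamma})$ lie in $U_q^+$. So it suffices to consider $X\in U^+_\gamma$ with $\sT_iX\in U_q^+$.

Call a tensor nonnegative if $\eta(\mu)\ge0$ for every weight $\mu$ that occurs in its first factor. Then $X\in U^\eta_\gamma$ if and only if $\Delta(X)$ is nonnegative. Likewise $\sT_iX\in U^{\eta'}_{s_i\gamma}$ if and only if $(\sT_i^{-1}\otimes\sT_i^{-1})\Delta(\sT_iX)$ is nonnegative. Both $L$ and $L^{-1}$ are nonnegative, so by (c) the two conditions are equivalent.
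\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
For $0\le m\le k-1$ put
\[
\theta_m=\theta\circ s_{i_1}\cdots s_{i_m},\qquad\qquad\gamma_m=s_{i_{m+1}}\cdots s_{i_{k-1}}\alpha_{i_k}.
\]
Then $\gamma_m$ is a positive root and $\theta_m(\gamma_m)=0$. For $m\ge1$ we have $\theta_m(\alpha_{i_m})=\theta(w\gamma)$, where $\gamma=s_{i_{k-1}}\cdots s_{i_{m+1}}\alpha_{i_m}$. Our expression is reduced, so $\gamma$ and $s_{i_k}\gamma$ are both positive roots. Hence $\gamma\ne\alpha_{i_k}$, and $\theta_m(\alpha_{i_m})<0$ by \eqref{eq:theta}.

By Lemma \ref{lem:reflect}, $\sT_{i_m}$ maps $U^{\theta_m}_{\gamma_m}$ onto $U^{\theta_{m-1}}_{\gamma_{m-1}}$. The space with index $k-1$ is spanned by $E_{i_k}$. Therefore $U^\theta_\beta$ is spanned by $E_\beta$. In particular $c_u=0$ unless $u$ is Catalan.

Put $\kappa=\pi_\beta/(1-q^{-2d})$. By (b) we have $(E_\beta,E_\beta)=\kappa$, and by \eqref{eq:nat} we have $(E_u,E_\beta)=\kappa c_u$. Proposition \ref{prop:proj} now gives $\Lambda(E_u)=c_uE_\beta$. With \eqref{eq:perm} this proves \eqref{eq:main2}. Pairing with $E_v$ and using Proposition \ref{prop:gram}, we obtain
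\begin{equation}\label{eq:rankone}
K(u,v)=\kappa\,c_uc_v .
\end{equation}
Since $\br{\beta,\beta}=2d$, we have $\kappa=q^{m_\beta}(q-q^{-1})^{n-1}[d_{u_1}]\cdots[d_{u_n}]/[d]$. Thus \eqref{eq:main1} follows from Proposition \ref{prop:tree}.
\end{proof}

\section{The proof of Theorem \ref{thm:dim}}

We will lift $\Lambda$ to a complex of $R$-bimodules whose homology in degree zero is $R^\theta$. The point is to show that there is no other homology. For generic $\theta$ this follows from a depth argument. The general case is then obtained by adding a letter.

We first recall the algebra $R$. Put $Q_{ii}=0$. For $i\ne j$ choose a polynomial $Q_{ij}(z,z')=Q_{ji}(z',z)$ over $\mathbb F$ that is homogeneous of degree $-2\br{i,j}$, where $\deg z=2d_i$ and $\deg z'=2d_j$. We require the coefficient of $z^{-\br{i,j}/d_i}$ to be nonzero. Let $\tau_a\in S_n$ be the transposition $(a\ \,a+1)$. The algebra $R$ has generators $1_u$ ($u$ of weight $\beta$), $z_1,\dots,z_n$ and $\psi_1,\dots,\psi_{n-1}$. The $1_u$ are orthogonal idempotents with sum $1$. The $z_a$ commute with each other and with the $1_u$. The remaining relations are
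\begin{gather*}
1_u\psi_a=\psi_a1_{u\tau_a},\qquad\qquad\psi_a\psi_b=\psi_b\psi_a\quad(|a-b|>1),\\
(\psi_az_b-z_{\tau_a(b)}\psi_a)1_u=\delta_{u_a,u_{a+1}}(\delta_{b,a+1}-\delta_{b,a})1_u,\\
\psi_a^21_u=Q_{u_au_{a+1}}(z_a,z_{a+1})1_u,\\
(\psi_{a+1}\psi_a\psi_{a+1}-\psi_a\psi_{a+1}\psi_a)1_u
=\delta_{u_a,u_{a+2}}\frac{Q_{u_au_{a+1}}(z_a,z_{a+1})-Q_{u_au_{a+1}}(z_{a+2},z_{a+1})}{z_a-z_{a+2}}1_u .
\end{gather*}
The grading is given by $\deg z_a1_u=2d_{u_a}$ and $\deg\psi_a1_u=-\br{u_a,u_{a+1}}$.

The following facts are in \cite{KL,Rou}. Define $\psi_\sigma$ using a fixed reduced expression of $\sigma$. The elements $1_u\psi_\sigma z_1^{m_1}\cdots z_n^{m_n}$ form a basis of $R$. We have $1_u\psi_\sigma=\psi_\sigma1_{u\sigma}$, and this element has degree $-\inv_u(\sigma)$. Hence
\begin{equation}\label{eq:dimR}
\Dim1_uR1_v=(E_u,E_v)/\pi_\beta .
\end{equation}
Let $R_{\le p}$ be the span of the basis elements for which $\sigma$ has length at most $p$. This is an algebra filtration, and $\psi_\sigma$ is independent of the reduced expression modulo lower terms. Let $Z$ be the ring of $S_n$-invariants in $\bigoplus_u\mathbb F[z_1,\dots,z_n]1_u$. It is central in $R$, it is a polynomial ring in $n$ variables, and each $1_uR$ is a free $Z$-module of finite rank.

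For $J\subseteq\{1,\dots,n-1\}$, let $R_J$ be the subalgebra generated by the $1_u$, the $z_a$, and the $\psi_a$ with $a\notin J$. By the basis theorem, $R$ is a free right $R_J$-module with basis $\{\psi_\sigma\mid\Des(\sigma)\subseteq J\}$. It is also a free left $R_J$-module. Let $e_J$ be the sum of the $1_u$ with $J\subseteq\Neg(u)$. This is a central idempotent of $R_J$.

\begin{definition}
Put $X_J=Re_J\otimes_{R_J}R$. For $j\in J$ we have $R_J\subseteq R_{J\setminus j}$ and $e_J=e_Je_{J\setminus j}$, so there is a natural map $X_J\to X_{J\setminus j}$. Multiply it by $(-1)^{|\{a\in J\mid a<j\}|}$. These maps define a complex $X=X^\theta$ of graded $R$-bimodules, with $X_J$ in homological degree $|J|$.
\end{definition}

Each $X_J$ is projective as a left $R$-module and as a right $R$-module. We have $X_\emptyset=R$, and the image of $X_{\{j\}}$ in $R$ is $Re_{\{j\}}R$. Therefore $H_0(X)=R^\theta$. For each word $u$,
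\begin{equation}\label{eq:XJ}
1_uX_J=\bigoplus_\sigma\ \psi_\sigma1_{u\sigma}\otimes1_{u\sigma}R,
\end{equation}
where $\sigma$ runs over the permutations that satisfy \eqref{eq:interval}.

\begin{lemma}\label{lem:exact}
If $u$ is not Catalan, then the complex $1_uX$ is exact. Hence each $H_m(X)$ is a left $R^\theta$-module.
\end{lemma}

\begin{proof}
Filter \eqref{eq:XJ} by the length of $\sigma$. The summands of length at most $p$ span the image of $1_uR_{\le p}\,e_J\otimes R$, so the differential preserves the filtration. Consider the map $X_J\to X_{J\setminus j}$ on the summand of $\sigma$. If $j\notin\Des(\sigma)$, it is the identity map onto the summand of $\sigma$ in $1_uX_{J\setminus j}$. If $j\in\Des(\sigma)$, then $\psi_\sigma=\psi_{\sigma\tau_j}\psi_j$ modulo lower terms. The factor $\psi_j$ lies in $R_{J\setminus j}$ and moves across the tensor sign, so the summand maps into a lower step of the filtration.

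The associated graded complex is therefore a direct sum over $\sigma$. The part belonging to $\sigma$ is the tensor product of $1_{u\sigma}R$ with the Koszul complex indexed by the sets $J$ in \eqref{eq:interval}, all of whose maps are $\pm1$. This is exact unless $\Des(\sigma)=\Neg(u\sigma)$. By Lemma \ref{lem:descent} that case does not occur.
\end{proof}

Exactness is unaffected by extending the field. So in the next three statements we take $\mathbb F$ algebraically closed.

\begin{lemma}\label{lem:support}
If $\theta$ is generic, then the support of the $Z$-module $R^\theta$ has dimension at most one.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be a maximal ideal of $Z$ in the support. Then $M=R^\theta/\mathfrak mR^\theta$ is a nonzero finite-dimensional $R^\theta$-module. For a word $u$ and $p\in\mathbb F^n$, let $M_{u,p}$ be the generalized eigenspace of $z_1,\dots,z_n$ on $1_uM$ with eigenvalues $p_1,\dots,p_n$. Choose $(u,p)$ with $M_{u,p}\ne0$. Call two positions $a,b$ \emph{linked} if $u_a\ne u_b$ and $Q_{u_au_b}(p_a,p_b)=0$.

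If $a$ and $a+1$ are not linked, then $M_{u\tau_a,p\tau_a}\neq0$. Indeed, for $u_a\ne u_{a+1}$ the element $\psi_a$ maps $M_{u,p}$ into that space, and $\psi_a^2$ is invertible on $M_{u,p}$. For $u_a=u_{a+1}$ we use $(z_a-z_{a+1})\psi_a+1$ instead. On $1_uM$ this is an involution, and conjugation by it exchanges $z_a$ and $z_{a+1}$.

Suppose that the positions split into two nonempty sets with no link between them. By repeated exchanges we can move either set to the front. One of the two sets has negative height, because $\theta$ is generic. Then $1_vM\ne0$ for a word $v$ that is not Catalan, which is impossible. So the links connect all $n$ positions.

If $a,b$ are linked, then $Q_{u_au_b}$ is nonconstant, and up to a scalar it is monic in each variable. So $p_a$ determines $p_b$ up to finitely many choices. Consequently, for each word $u$ and each spanning tree of links, the possible points $p$ form a variety of dimension at most one. The pair $(u,p)$ determines $\mathfrak m$. Hence the images of these finitely many varieties cover the support.
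\end{proof}

We use the acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS}, in the following form. Let $0\to F_s\to\cdots\to F_0$ be a complex of finitely generated free modules over a noetherian local ring of depth at least $s$. If $H_m(F)$ has finite length for all $m>0$, then $H_m(F)=0$ for all $m>0$.

\begin{proposition}\label{prop:generic}
If $\theta$ is generic, then $H_m(X)=0$ for $m>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:XJ}, $X$ is a complex of finitely generated free $Z$-modules in degrees $0,\dots,n-1$. Suppose that $H=\bigoplus_{m>0}H_m(X)$ is nonzero, and let $\mathfrak p$ be a minimal prime in its support. By Lemmas \ref{lem:exact} and \ref{lem:support}, the regular local ring $Z_{\mathfrak p}$ has dimension at least $n-1$. The module $H_{\mathfrak p}$ is nonzero and has finite length. This contradicts the acyclicity lemma for $X_{\mathfrak p}$.
\end{proof}

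\begin{proposition}\label{prop:all}
For every height function $\theta$ we have $H_m(X)=0$ for $m>0$.
\end{proposition}

\begin{proof}
Let $N$ be a positive common multiple of the $d_i$. Add a letter $\infty$ to $I$, with
\[
d_\infty=1,\qquad\br{i,\infty}=-N,\qquad Q_{i\infty}(z,z')=z^{N/d_i}+(z')^N\qquad(i\in I).
\]
Choose $\epsilon>0$ such that $n\epsilon<|\theta(\mu)|$ whenever $0\le\mu\le\beta$ and $\theta(\mu)\neq0$. Put
\[
\hat\beta=\beta+\alpha_\infty,\qquad\hat\theta(\alpha_\infty)=n\epsilon,\qquad\hat\theta(\alpha_i)=\theta(\alpha_i)-\epsilon\quad(i\in I).
\]
If $0\le\mu\le\beta$ and $\mu$ is a sum of $h$ simple roots, then
\[
\hat\theta(\mu)=\theta(\mu)-h\epsilon,\qquad\qquad\hat\theta(\alpha_\infty+\mu)=\theta(\mu)+(n-h)\epsilon .
\]
So $\hat\theta$ is a generic height function for $\hat\beta$. Moreover $\hat\theta(\alpha_\infty+\mu)<0$ if and only if $\theta(\mu)<0$. Thus $\Neg(\infty u)=\Neg(u)+1$ for each word $u$ of weight $\beta$.

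Let $\hat R$ and $\hat X$ be the algebra and the complex for $\hat\beta,\hat\theta$. There is a nonunital embedding $R\to\hat R$ that sends $1_u\mapsto1_{\infty u}$ and shifts the indices of $z_a,\psi_a$ by one. It induces maps $X_J\to\hat X_{J+1}$ that commute with the differentials. Let a variable $z$ act by right multiplication with the generator $z_1$ of $\hat R$. For words $u,v$ of weight $\beta$ we obtain a map of complexes of graded spaces
\begin{equation}\label{eq:frame}
1_uX1_v\otimes\mathbb F[z]\longrightarrow1_{\infty u}\hat X1_{\infty v}.
\end{equation}

By \eqref{eq:XJ}, each term of the right side has a basis of elements
\[
1_{\infty u}\psi_\sigma\otimes\psi_\rho\,z_1^{m_1}\cdots z_{n+1}^{m_{n+1}}1_{\infty v},\qquad\qquad(\infty u)\sigma\rho=\infty v .
\]
If $\sigma(1)=1$ then $\rho(1)=1$, and the map \eqref{eq:frame} sends a basis of its source bijectively onto the elements of this kind. If $\sigma(1)\ne1$, then each of $\sigma,\rho$ moves the letter $\infty$ past another letter. The basis element then has degree at least $2N-c$, where $c=2\sum_{a<b}|\br{u_a,u_b}|$. So \eqref{eq:frame} is an isomorphism in degrees below $2N-c$.

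Apply Proposition \ref{prop:generic} to $\hat X$. For $m>0$ it shows that $H_m(1_uX1_v)$ vanishes in degrees below $2N-c$. Neither $X$ nor $c$ depends on $N$, and $N$ can be arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By Proposition \ref{prop:all}, $X$ is a resolution of $R^\theta$ by bimodules that are projective on each side. This proves (ii). By \eqref{eq:dimR} and \eqref{eq:XJ},
\[
\Dim1_uR^\theta1_v=\sum_J(-1)^{|J|}\Dim1_uX_J1_v
=\frac1{\pi_\beta}\sum_{(\sigma,J)}(-1)^{|J|}q^{\inv_u(\sigma)}(E_{u\sigma},E_v),
\]
where $(\sigma,J)$ satisfies \eqref{eq:interval}. The last sum is $(\Lambda(E_u),E_v)$ by \eqref{eq:flags}. So (i) follows from Proposition \ref{prop:gram}.

If $J\ne\emptyset$ then $e_J$ annihilates $R^\theta$, so $X_J\otimes_RR^\theta=0$. Hence $R^\theta\otimes_R^{\mathbf L}R^\theta=R^\theta$. It follows that $R^\theta\otimes^{\mathbf L}_RM=M$ for every $R^\theta$-module $M$. The derived adjunction between $R^\theta\otimes_R-$ and restriction now gives (iii).
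\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
By \eqref{eq:main1} it is enough to show that $\sum_vc_v\neq0$. By \eqref{eq:rankone} and Theorem \ref{thm:dim}(i), we have $\Dim1_uR^\theta1_v=c_uc_v/(1-q^{-2d})$. Some $c_u$ is nonzero, so $R^\theta\ne0$. Summing over $u$ and $v$ gives
\[
\Bigl(\sum_vc_v\Bigr)^2=(1-q^{-2d})\Dim R^\theta\neq0 .\qedhere
\]
\end{proof}

\begin{example}\label{ex:HS}
Suppose that a letter $i$ occurs exactly once in $\beta$. Take $\theta(\alpha_i)=n-1$, and $\theta(\alpha_j)=-1$ for $j\ne i$. The Catalan words are those that begin with $i$. For such a word $u$, a graph is Catalan exactly when each vertex $b\ge2$ is the head of an arc. So the inner sum of Definition \ref{def:K} factors:
\[
K(u,v)=\sum_{u\rho=v}q^{\inv_u(\rho)}\prod_{b=2}^n\Bigl(1-\prod_{a:\,(a,b)\in A(\rho)}q^{2\br{u_a,u_b}}\Bigr).
\]
In this case $R^\theta$ is a one-parameter deformation of a cyclotomic quotient \cite{Web}, and the formula has the shape found by Hu and Shi \cite{HS}.
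\end{example}

\section{Some equivalences involving the semicuspidal algebras}

In this section we use the resolution $X$ to prove Theorem \ref{thm:wall}. Gradings play no role here.

Let $\mu+\nu=\beta$ with $\mu,\nu\in\Gamma^+$. Let $1_{\mu,\nu}$ be the sum of the $1_u$ such that $u$ has a prefix of weight $\mu$. The algebra $R_\mu\otimes R_\nu$ is a subalgebra of $R$ with identity $1_{\mu,\nu}$. The restriction functor $M\mapsto1_{\mu,\nu}M$ has a left adjoint $\Ind_{\mu,\nu}$ and a right adjoint $\Coind_{\mu,\nu}$, and all three functors are exact. We identify the modules for $R_\mu\otimes R_\nu$ with those for $R_\nu\otimes R_\mu$.

The next lemma is due to Lauda and Vazirani. We recall the argument, since we need it for modules of infinite dimension.

\begin{lemma}\label{lem:LV}
{\rm(See \cite[Theorem 2.2]{LV}.)} For every $R_\mu\otimes R_\nu$-module $Y$ we have $\Ind_{\nu,\mu}Y\cong\Coind_{\mu,\nu}Y$.
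\end{lemma}

\begin{proof}
Let $\omega$ be the permutation that interchanges the two blocks and preserves the order within each. The top layer of the Mackey filtration \cite{KL} gives a bimodule map $t:1_{\mu,\nu}R1_{\nu,\mu}\to R_\mu\otimes R_\nu$, namely the coefficient of $\psi_\omega$. Consider the pairing $(a,b)\mapsto t(ab)$ between the free left module $1_{\mu,\nu}R$ and the free right module $R1_{\nu,\mu}$. These have bases $\psi_\sigma$ and $\psi_\rho$ indexed by minimal coset representatives, and the equation $\sigma\rho=\omega$ matches the two bases. If the lengths of $\sigma$ and $\rho$ add up to at most the length of $\omega$, then $t(\psi_\sigma\psi_\rho)=\delta_{\sigma\rho,\omega}$. So the matrix of the pairing is unitriangular, and
\[
R1_{\nu,\mu}\cong\Hom_{R_\mu\otimes R_\nu}(1_{\mu,\nu}R,\;R_\mu\otimes R_\nu)
\]
as bimodules. Now tensor with $Y$.
\end{proof}

\begin{lemma}\label{lem:vanish}
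Let $\theta$ be generic and let $\eta$ be any height function for $\beta$. For all $R^\theta$-modules $M,N$ and all nonempty $J$,
\[
\Ext^*_R\bigl(M,\;X^\eta_J\otimes_RN\bigr)=0,\qquad\qquad\Ext^*_R\bigl(\Hom_R(X^\eta_J,N),\;M\bigr)=0 .
\]
\end{lemma}

\begin{proof}
Let $e_J$ be defined using $\eta$. The modules $X^\eta_J\otimes_RN$ and $\Hom_R(X^\eta_J,N)$ are respectively induced and coinduced from the $R_J$-module $e_JN$. Choose $j\in J$, and perform these operations in two steps, through $R_{\{j\}}$. The first module becomes a direct sum of modules $\Ind_{\mu,\nu}Y$, and the second a direct sum of modules $\Coind_{\mu,\nu}Y$. In both cases $0<\mu<\beta$ and $1_{\mu,\nu}N\ne0$.

Since $N$ is an $R^\theta$-module and $\theta$ is generic, we get $\theta(\mu)>0$. So $\theta(\nu)<0$, and $1_{\nu,\mu}M=0$. Lemma \ref{lem:LV} and adjunction give
\begin{align*}
\Ext^*_R(M,\Ind_{\mu,\nu}Y)&=\Ext^*(1_{\nu,\mu}M,Y)=0,\\
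\Ext^*_R(\Coind_{\mu,\nu}Y,M)&=\Ext^*(Y,1_{\nu,\mu}M)=0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Let $D$, $D_\theta$, $D_\eta$ be the bounded derived categories of modules over $R$, $R^\theta$, $R^\eta$. By Theorem \ref{thm:dim}(iii), restriction identifies $D_\theta$ and $D_\eta$ with full subcategories of $D$. By Proposition \ref{prop:all}, the inclusion of $D_\eta$ has the left adjoint $X^\eta\otimes_R-$, and the inclusion of $D_\theta$ has the right adjoint $\Hom_R(X^\theta,-)$. Thus
\[
F=X^\eta\otimes_R-\;:D_\theta\to D_\eta\qquad\text{is left adjoint to}\qquad F'=\Hom_R(X^\theta,-):D_\eta\to D_\theta .
\]
Here $F$ is the functor in the theorem.

Let $M,N\in D_\theta$. The cone of the natural map $N\to FN$ is a bounded complex whose terms are sums of modules $X^\eta_J\otimes_RN'$, with $J\ne\emptyset$ and $N'$ an $R^\theta$-module. By Lemma \ref{lem:vanish},
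\[
\Hom_D(M,N)=\Hom_D(M,FN)=\Hom_D(FM,FN).
\]
So $F$ is fully faithful.

Now let $N\in D_\eta$. The cone of $F'N\to N$ is built in the same way from modules $\Hom_R(X^\theta_J,N')$, with $J\neq\emptyset$ and $N'$ an $R^\eta$-module. Lemma \ref{lem:vanish}, with $\theta$ and $\eta$ exchanged, gives $\Hom_D(N,N)=\Hom_D(F'N,N)$. So $F'N=0$ implies $N=0$.

Since $F$ is fully faithful, $F'$ annihilates the cone of the counit $FF'N\to N$ for every $N\in D_\eta$. That cone is therefore zero, and $F$ is an equivalence.
\end{proof}

\end{document}
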